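\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Stochastic completeness of unimodular graphs:\\
metric completeness, monotonicity and exact growth tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

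\begin{abstract}
We characterize stochastic completeness of unimodular random graphs with no moment assumption on the edge weights. If the vertex measure has finite mean, then such a graph is stochastically complete if and only if it has a complete path metric which is intrinsic for some measure of finite mean. Hence, in contrast to the general case, no volume growth condition is needed, and stochastic completeness is monotone in the edge weights and stable under bounded changes of them. We then prove two exact tests. For standard weights, the optimal growth condition in the graph distance is $\sum_n |B_n|^{-1/3}=\infty$. For invariant conductances on an arbitrary Cayley graph, we determine all concave moment conditions which exclude explosion.
\end{abstract}

\section{Introduction}
A complete space may lose heat at infinity. For manifolds, this was observed by Azencott in 1974 \cite{Aze74}. To exclude it, one adds a growth condition to completeness. The optimal condition on the volume is due to Grigor'yan, see \cite{Gri99}. It was carried over to graphs with intrinsic metrics by Folz \cite{Fol14} and Huang/Keller/Schmidt \cite{HKS20}, and volume has recently been replaced by capacity \cite{GHHS26,DHLZ26}. None of these conditions is necessary, and there are serious obstacles to a geometric characterization. Stochastic completeness is not invariant under quasi-isometries \cite{Lyo91}, and it does not pass to subgraphs \cite{KL12}.

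Keller/M\"unch/Wojciechowski \cite{KMW23} showed that this property decides whether the heat flow on an infinite graph is the $\ell^1$ limit of the heat flows on its finite induced subgraphs. Convergence in $\ell^2$ is equivalent to form uniqueness, which follows from the Feller property of the Neumann semigroup. We ask when these three properties hold for statistically homogeneous graphs. The natural class is that of unimodular random graphs. It contains the local limits of finite graphs, the stationary random conductance models on $\Z^d$ and their analogues on Cayley graphs. Aldous/Lyons \cite[Section~4]{AL07} proved stochastic completeness when the expected weighted degree is finite, and there are stationary conductances of infinite mean for which it fails, see \cite[Section~4]{AL07} and \cite[Remark~6.6]{BD10}. We are not aware of an earlier characterization or sharp criterion for this class.

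We first observe that the Neumann semigroup of a unimodular graph is always Feller, so that only stochastic completeness is at issue. Our main result, Theorem~\ref{thm:main}, characterizes it when the vertex measure has finite mean. It holds if and only if there is a complete path metric which is intrinsic for some measure of finite mean. It fails if and only if there is a covariant flow of finite mean energy with sources and no sinks. Thus, the growth conditions mentioned above are superfluous for unimodular graphs, and both obstacles disappear: stochastic completeness survives when the edge weights are decreased or changed by bounded factors.

Next, we consider standard weights and balls $B_n$ in the graph distance. Theorem~\ref{thm:volume} states that
\[
\sum_n |B_n|^{-1/3}=\infty
\]
implies stochastic completeness of a unimodular graph and that no weaker bound on the volume does. The implication is false for general graphs.

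Finally, we consider invariant random conductances on a Cayley graph or, more generally, on a unimodular transitive graph. Theorem~\ref{thm:moment} decides for every concave function $\varphi$ whether a finite $\varphi$-moment excludes explosion. The answer depends on the graph only through its growth function. On $\Z^d$, $d\ge2$, a moment of order $p$ suffices if and only if $p\ge (d-1)/(d+1)$. Under exponential growth, the function $t/(\log t)^q$ suffices if and only if $q\le 2$. In particular, the first moment condition is not optimal on any of these graphs.

The starting point is that a unimodular graph behaves on average like a graph of finite measure, where stochastic completeness is the same as recurrence \cite{Sch17}. We discuss the sources of our methods in remarks after the proofs.

\section{The Setting}
We use the framework of \cite{KL12,KLW21} without killing term. Let $X$ be a finite or countable set and $m\colon X\to(0,\infty)$. A \emph{graph} over $(X,m)$ is a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal. We write $x\sim y$ if $b(x,y)>0$. All graphs are locally finite and, unless stated otherwise, connected. We let $\deg(x)=\sum_y b(x,y)$, write $\dist$ for the combinatorial distance and $B_n(x)$ for its closed balls. The graph has \emph{standard weights} if $b$ takes values in $\{0,1\}$ and $m=1$. The Laplacian acts as
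\[
\Delta f(x)=\frac1{m(x)}\sum_y b(x,y)(f(x)-f(y)).
\]

The Neumann form $Q^{(N)}$ is the energy $\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2$ on all functions of finite energy in $\ell^2(X,m)$. The form $Q^{(D)}$ is the closure of its restriction to finitely supported functions. The associated semigroups are $P_t^{(N)}$ and $P_t^{(D)}$. Given an exhaustion $(X_k)$ by finite connected sets, $P^{(N)}_{t,k}$ denotes the semigroup of the subgraph induced on $X_k$. A semigroup $P_t$ is \emph{Feller} if $P_t1_y$ vanishes at infinity for every $y\in X$, and the graph is \emph{stochastically complete} if $P_t^{(D)}1=1$. Neither property depends on $t>0$. The following facts are Theorem~3.1, Theorem~4.1 and Corollary~5.2 of \cite{KMW23}.
\begin{itemize}
\item[(N1)] $P^{(N)}_{t,k}\to P_t^{(N)}$ strongly in $\ell^2(X,m)$.
\item[(N2)] For $t>0$, we have $P^{(N)}_{t,k}\to P_t^{(D)}$ strongly in $\ell^1(X,m)$ if and only if the graph is stochastically complete.
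\item[(N3)] $P_t^{(N)}$ is Feller if and only if $P_t^{(D)}$ is Feller and $Q^{(D)}=Q^{(N)}$.
\end{itemize}
We write $\bP_x$ and $\bE_x$ for the minimal Markov process with jump rates $b(x,y)/m(x)$ started at $x$, and $\zeta$ for its lifetime. Then $P_t^{(D)}1(x)=\bP_x(\zeta>t)$, see \cite[Section~2.5]{KLW21}. The process \emph{explodes} if $\zeta<\infty$.

A symmetric function $\sigma>0$ on the edges assigns a length to every path and so defines a \emph{path metric} $d_\sigma$. We call it \emph{intrinsic for} $\mu\colon X\to(0,\infty)$ if
\[
\sum_{y\sim x} b(x,y)\sigma(x,y)^2\le\mu(x)\qquad\text{for all }x\in X.
\]
By the discrete Hopf--Rinow theorem \cite[Theorem~11.16]{KLW21}, $d_\sigma$ is complete if and only if all of its balls are finite.

We now let the graph be random, with a root $o\in X$, and write $\PP$ and $\E$ for this randomness. Vertices and edges may carry further marks. A quantity $f(x)$ or $f(x,y)$ is \emph{covariant} if it is a Borel function of the isomorphism class of the marked graph with the distinguished vertex $x$, or the ordered pair $(x,y)$. In particular, it does not refer to the root. Following \cite{AL07}, we call $(X,b,m,o)$ a \emph{unimodular graph} if the \emph{mass transport principle}
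\begin{equation}\label{eq:mtp}
\E\sum_x f(o,x)=\E\sum_x f(x,o)
\end{equation}
holds for all covariant $f\ge0$. We think of $f(x,y)$ as mass sent from $x$ to $y$. The identity extends to signed $f$ with $\E\sum_x|f(o,x)|<\infty$.

We use some standard facts from \cite{AL07}. It suffices to check \eqref{eq:mtp} for $f$ supported on pairs of neighbors. A covariant property which holds almost surely at the root holds almost surely at all vertices. Unimodularity is preserved when we condition on an event which does not depend on the position of the root, when we pass to the component of the root in a covariant subgraph, and when we attach independent uniform labels in $[0,1]$ to the vertices. We use such labels to break ties in a covariant way.

\section{The Feller property and form uniqueness}
In this section, we show that two of the three properties hold automatically. No integrability of $b$ or $m$ is required.

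\begin{theorem}[Unimodular graphs are Feller]\label{thm:Feller}
The Neumann semigroup of a unimodular graph is almost surely Feller. Consequently, almost surely $Q^{(D)}=Q^{(N)}$ and $P^{(N)}_{t,k}\to P^{(D)}_t$ strongly in $\ell^2(X,m)$ for every exhaustion.
\end{theorem}

\begin{proof}
Fix $t>0$. The function $f(x,y)=P_t^{(N)}1_y(x)$ is covariant, as we see from (N1) with $X_k=B_k(x)$. Since $\sum_y f(o,y)\le1$, mass transport gives $\E\sum_xP_t^{(N)}1_o(x)\le1$. Thus, almost surely, every function $P_t^{(N)}1_y$ is summable with respect to the counting measure and so vanishes at infinity. The other statements follow from (N3) and (N1).
\end{proof}

\begin{rem}
For measures which are bounded below, form uniqueness holds on every graph \cite{KL12}. Self-adjointness on unimodular graphs can also be approached through finite von Neumann algebras, see \cite{Bor17}.
\end{rem}

\section{Stochastic completeness}
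We now turn to the main result. The \emph{mean energy} of a covariant function $f$ is
\[
\En(f)=\frac12\,\E\sum_y b(o,y)(f(o)-f(y))^2.
\]
A \emph{flow} is an antisymmetric function $F$ on $X\times X$ which vanishes off the edges. We let $F_+=\max\{F,0\}$ and $\dv F(x)=\sum_yF(x,y)$. The mean energy of a covariant flow is
\[
\|F\|^2=\frac12\,\E\sum_{y\sim o}\frac{F(o,y)^2}{b(o,y)}=\E\sum_{y\sim o}\frac{F_+(o,y)^2}{b(o,y)},
\]
where the second equality is mass transport.

We need two lemmas. The first replaces an exhaustion by finite sets with an exhaustion by covariant sets. We use the convention $e^{-\infty}=0$.

\begin{lemma}\label{lem:energy}
Let $(X,b,m,o)$ be a unimodular graph with $\E m(o)<\infty$ and let $\alpha>0$. For $K\in\N$, let $\tau_K$ be the first exit time from $A_K=\{x\mid \deg(x)\le K,\ m(x)\ge1/K\}$ and set
\[
w_K(x)=\bE_xe^{-\alpha\tau_K},\qquad w(x)=\bE_xe^{-\alpha\zeta}.
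\]
Then $w_K\to w$ pointwise, $(\Delta+\alpha)w=0$,
\[
\En(w_K)=\alpha\,\E\big[m(o)w_K(o)(1-w_K(o))\big]\qquad\text{and}\qquad \En(w)\le\alpha\,\E m(o).
\]
\end{lemma}

\begin{proof}
The total jump rate is at most $K^2$ on $A_K$, so the process cannot explode before it leaves $A_K$. Up to any time $t<\zeta$ it visits finitely many vertices, and these lie in $A_K$ for large $K$. Hence $\tau_K\uparrow\zeta$ and $w_K\to w$. We have $w_K=1$ off $A_K$, and conditioning on the first jump gives $(\Delta+\alpha)w_K=0$ on $A_K$. In the limit, $(\Delta+\alpha)w=0$.

Let $\chi=1-w_K$ and $f(x,y)=b(x,y)\chi(x)(\chi(x)-\chi(y))$. Since $\chi$ vanishes off $A_K$, we have $\sum_y|f(o,y)|\le K$. So mass transport applies and yields
\[
\En(w_K)=\frac12\,\E\sum_y\big(f(o,y)+f(y,o)\big)=\E\big[m(o)\chi(o)\Delta\chi(o)\big]=\alpha\,\E\big[m(o)\chi(o)w_K(o)\big].
\]
The bound on $\En(w)$ follows by Fatou's lemma.
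\end{proof}

The second lemma is deterministic and extracts paths from a flow. Let $F$ be a flow with $s=\dv F\ge0$ and let $g(x)=\sum_yF_+(x,y)$. Then
\begin{equation}\label{eq:balance}
g(x)=s(x)+\sum_yF_+(y,x).
\end{equation}
Hence, the transition probabilities $F_+(x,y)/g(x)$ define a Markov chain $(\gamma_n)_{n\ge0}$ on the set $\{g>0\}$, which contains $\{s>0\}$. We write $\bP^F_z$ and $\bE^F_z$ for this chain started at $z$ and let
\[
\Theta_n(x,y)=\sum_{z\colon s(z)>0}s(z)\,\bP_z^F(\gamma_n=x,\ \gamma_{n+1}=y).
\]

\begin{lemma}\label{lem:paths}
We have $\sum_{n\ge0}\Theta_n\le F_+$. In particular, if $s(z)>0$, then the chain started at $z$ almost surely visits every vertex only finitely often.
\end{lemma}

\begin{proof}
Let $S_n=\Theta_0+\dots+\Theta_n$ and $S_{-1}=0$. If $g(x)=0$, then $S_n(x,y)=0$. Otherwise, the Markov property gives
\[
S_n(x,y)=\frac{F_+(x,y)}{g(x)}\Big(s(x)+\sum_zS_{n-1}(z,x)\Big).
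\]
So $S_n\le F_+$ follows by induction from \eqref{eq:balance}. Summing over $y$, we see that the expected number of visits to $x$ from $z$ is at most $g(x)/s(z)$.
\end{proof}

With these preparations, we can prove the characterization. Note that (iii), (iv) and (v) do not involve $m$, and that the metric in (iv) need not be covariant or even measurable.

\begin{theorem}[Characterization of stochastic completeness]\label{thm:main}
For a unimodular graph $(X,b,m,o)$ with $\E m(o)<\infty$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] The graph is almost surely stochastically complete.
\item[\textup{(ii)}] Almost surely, $P^{(N)}_{t,k}\to P^{(D)}_t$ strongly in $\ell^1(X,m)$ for all $t>0$ and all exhaustions.
\item[\textup{(iii)}] There are covariant functions $\chi_n\colon X\to[0,1]$ and constants $K_n$ such that $\chi_n=0$ on $\{\deg>K_n\}$, $\E\chi_n(o)\to1$ and $\En(\chi_n)\to0$.
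\item[\textup{(iv)}] There is a covariant $\mu\colon X\to(0,\infty)$ with $\E\mu(o)<\infty$ such that the graph almost surely admits a complete path metric which is intrinsic for $\mu$.
\item[\textup{(v)}] Every covariant flow $F$ with $\|F\|<\infty$ and $\dv F\ge0$ satisfies $\dv F=0$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence (i) $\Longleftrightarrow$ (ii) is (N2).

(i) $\Longrightarrow$ (iii): Apply Lemma~\ref{lem:energy} with $\alpha=1$. As $w=0$, the functions $\chi_n=1-w_n$ have the required properties by dominated convergence.

(iii) $\Longrightarrow$ (iv): Passing to a subsequence, we assume that $\E[1-\chi_n(o)]\le2^{-n}$ and $\En(\chi_n)\le4^{-n}$ for $n\ge1$. Then $h=\sum_{n\ge1}(1-\chi_n)$ is almost surely finite, and $\En(h)\le1$ by the triangle inequality and Fatou's lemma. If $\deg(x)>\max\{K_1,\dots,K_n\}$, then $h(x)\ge n$. So the degree is bounded on every set where $h$ is bounded. For $x\sim y$, let
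\[
\sigma(x,y)=|h(x)-h(y)|+\max\{\deg(x),\deg(y)\}^{-1/2},
\]
and let $\mu(x)=1+\sum_{y\sim x}b(x,y)\sigma(x,y)^2$. Then $d_\sigma$ is intrinsic for $\mu$ and $\E\mu(o)\le3+4\En(h)<\infty$. Along the paths of length at most $R$ which start at $o$, we have $h\le h(o)+R$. Hence, the degrees on these paths are uniformly bounded and the edge lengths are uniformly bounded below. The paths therefore stay in a combinatorial ball. Thus, the balls of $d_\sigma$ are finite.

(iv) $\Longrightarrow$ (v): Let $F$ be as in (v) and use the notation of Lemma~\ref{lem:paths}. Define
\[
a(x)=\frac{\mu(x)^{1/2}}{g(x)}\Big(\sum_{y\sim x}\frac{F_+(x,y)^2}{b(x,y)}\Big)^{1/2}
\]
if $g(x)>0$ and $a(x)=0$ otherwise. By the Cauchy--Schwarz inequality, $a(x)$ bounds the expected length of a step of the chain from $x$, simultaneously for all path metrics which are intrinsic for $\mu$. Let each $z$ with $s(z)>0$ send the mass $s(z)a(x)\sum_n\bP^F_z(\gamma_n=x)$ to $x$. By Lemma~\ref{lem:paths}, the root receives at most $a(o)g(o)$. Therefore,
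\[
\E\Big[s(o)\,\bE^F_o\sum_{n\ge0}a(\gamma_n)\,;\ s(o)>0\Big]\le\E[a(o)g(o)]\le(\E\mu(o))^{1/2}\|F\|<\infty.
\]
So, almost surely on $\{s(o)>0\}$, the path $(\gamma_n)$ started at $o$ has finite expected length in each such metric. As it visits infinitely many vertices, none of these metrics is complete. By (iv), we get $s(o)=0$ almost surely.

(v) $\Longrightarrow$ (i): Let $w$ be as in Lemma~\ref{lem:energy} with $\alpha=1$ and let
\begin{equation}\label{eq:flow}
F(x,y)=b(x,y)(w(y)-w(x)).
\end{equation}
Then $\|F\|^2=\En(w)<\infty$ and $\dv F=-m\Delta w=mw\ge0$. By (v), we have $w=0$, that is, $\zeta=\infty$ almost surely.
\end{proof}

Taking $\sigma=1$ and $\mu=1+\deg$ recovers the criterion $\E\deg(o)<\infty$ of \cite{AL07}. Taking $\mu=m$ removes the growth assumption from the known criteria.

\begin{corollary}[Completeness suffices]\label{cor:complete}
Let $(X,b,m,o)$ be a unimodular graph with $\E m(o)<\infty$. If it almost surely admits a complete path metric which is intrinsic for $m$, then it is almost surely stochastically complete.
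\end{corollary}

The next corollary is an analogue of Rayleigh's monotonicity principle. Since marks are allowed, $b'$ and $m'$ may depend on additional randomness.

\begin{corollary}[Monotonicity and stability]\label{cor:monotone}
Let $(X,b,m,o)$ be an almost surely stochastically complete unimodular graph with $\E m(o)<\infty$. Let $b'$ be a possibly disconnected graph over $(X,m')$, where $b'$ and $m'$ are covariant and $b'\le Cb$ for a constant $C>0$. Then, almost surely, all components of $b'$ over $(X,m')$ are stochastically complete.
\end{corollary}

\begin{proof}
Let $\mu$ and $\sigma$ be as in (iv). On each component of $b'$, the lengths $C^{-1/2}\sigma$ define a path metric with finite balls which is intrinsic for $\mu$. The component of the root with the measure $\min\{m',1\}$ is unimodular, so it is stochastically complete by Theorem~\ref{thm:main}. Replacing this measure by $m'$ leaves the jump chain unchanged and lengthens the holding times. This proves the claim for the component of the root and hence for all components.
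\end{proof}

When heat is lost, all of it is lost eventually.

\begin{corollary}[Zero-one law]\label{cor:01}
Let $(X,b,m,o)$ be a unimodular graph with $\E m(o)<\infty$. Almost surely, the function $x\mapsto\bP_x(\zeta<\infty)$ is identically $0$ or identically $1$.
\end{corollary}

\begin{proof}
This function is the limit as $\alpha\to0$ of $w$ from Lemma~\ref{lem:energy}. By Fatou's lemma, it has mean energy zero, so it takes a single value $c$ on $X$. The Markov property gives $\bP_x(t<\zeta<\infty)=c\,\bP_x(\zeta>t)$. Letting $t\to\infty$, we obtain $0=c(1-c)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} is modeled on three results about a single graph. If $m(X)<\infty$, then stochastic completeness is equivalent to recurrence \cite{Sch17}. Recurrence is equivalent to the existence of a complete path metric which is intrinsic for a finite measure \cite[Theorem~4.2]{LPS23}, and to the absence of a flow of finite energy to infinity \cite{Lyo83}. The graphs considered here typically have infinite measure and may well be transient. The random path of a flow is classical, see \cite[Chapter~3]{LP16}, and flow decompositions were applied to stochastic completeness in \cite{GHHS26}.

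The assumption $\E m(o)<\infty$ cannot be dropped, since every infinite graph is stochastically complete for $m=\deg$. On a transitive graph which is not unimodular, even invariant weights of finite mean may lead to explosion \cite[Section~4]{AL07}.
\end{rem}

\section{Volume growth}
In this section, we consider standard weights and find the exact growth condition in the combinatorial distance. No regularity of the growth function is assumed.

\begin{theorem}[Exact volume test]\label{thm:volume}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] A unimodular graph with standard weights is almost surely stochastically complete on the event
\[
\sum_{n}|B_n(o)|^{-1/3}=\infty.
\]
\item[\textup{(b)}] Let $V\colon\N_0\to[1,\infty)$ be non-decreasing with $\sum_nV(n)^{-1/3}<\infty$. Then there is a unimodular graph with standard weights which almost surely is stochastically incomplete and satisfies $|B_n(o)|=O(V(n))$.
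\end{itemize}
\end{theorem}

\begin{proof}
(a) We use the lengths $\sigma(x,y)=\max\{\deg(x),\deg(y)\}^{-1/2}$ from \cite{Hua11}, which are intrinsic for $m=1$. On the event that $d_\sigma$ is complete, the graph is stochastically complete by conditioning and Corollary~\ref{cor:complete}. So we condition on the event that $d_\sigma$ is incomplete and show that the series converges almost surely. The idea is that a short ray passes through vertices of large degree, and that the terms of the series can be charged to the neighbors of such vertices.

\emph{Step 1: Rays to infinity.} Let $\delta(x)=\sup_Kd_\sigma(x,X\setminus K)$, where $K$ runs through the finite subsets of $X$. Since some ball of $d_\sigma$ is infinite, $\delta$ is finite. It is covariant and $1$-Lipschitz for $d_\sigma$, and local finiteness gives
\[
\delta(x)=\min_{y\sim x}\big(\sigma(x,y)+\delta(y)\big).
\]
Fix a vertex $v$. Moving repeatedly to a minimizing neighbor, with ties broken by labels, we obtain a ray $v=v_0,v_1,\dots$ with
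\begin{equation}\label{eq:drop}
\delta(v_{n-1})-\delta(v_n)=D_n^{-1/2},\qquad D_n=\max\{\deg(v_{n-1}),\deg(v_n)\}.
\end{equation}
In particular, $\sum_nD_n^{-1/2}\le\delta(v)<\infty$. Let $W_n=W_n(v)=|B_{6n}(v)|$. We call $n\ge1$ \emph{active} for $v$ if
\[
W_n\le D_n^{3/2}\qquad\text{and}\qquad W_n<4^n.
\]
For all other $n$, we have $W_n^{-1/3}\le D_n^{-1/2}+4^{-n/3}$, which is summable. It remains to bound the sum over the active indices.

\emph{Step 2: The transport.} Call a vertex $z$ a \emph{peak} if all vertices of $B_2(z)$ have degree less than $4\deg(z)$. Let $n$ be active. Start at one of $v_{n-1},v_n$ which has degree $D_n$. As long as the current vertex is not a peak, move to a vertex at distance at most $2$ whose degree is at least four times as large. Again, ties are broken by labels. After $n$ moves, we would be at a vertex of $B_{3n}(v)$ with degree at least $4^n$, contradicting $W_n<4^n$. So we reach a peak $z_n$ in fewer than $n$ moves.

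A move from $x$ to $x'$ uses at most two edges, each containing $x$ or $x'$, so $d_\sigma(x,x')\le2\deg(x)^{-1/2}$. The moves thus have total length at most $4D_n^{-1/2}$. Consequently, every neighbor $y$ of $z_n$ satisfies
\begin{equation}\label{eq:near}
\dist(v,y)\le3n,\qquad \max\{d_\sigma(v_{n-1},y),\,d_\sigma(v_n,y)\}\le6D_n^{-1/2}.
\end{equation}
For each active $n$, let $v$ send the mass $W_n^{-1/3}/\deg(z_n)$ to every neighbor of $z_n$. In total, $v$ sends $\sum_{n\text{ active}}W_n^{-1/3}$.

\emph{Step 3: Every vertex receives bounded mass.} Fix $y$ and let $M$ be the largest degree of a neighbor of $y$. Suppose that the pair $(v,n)$ sends mass to $y$. As $z_n$ is a peak adjacent to $y$,
\[
D_n\le\deg(z_n)\le M<4\deg(z_n).
\]
So the mass sent is at most $4W_n^{-1/3}/M$. For $i\in\N_0$, let $M_i=4^{-i}M$ and say that such a pair has \emph{class} $i$ if $M_i/4<D_n\le M_i$.

Fix $i$. For a given $v$, consider the intervals $(\delta(v_n),\delta(v_{n-1}))$ for which $(v,n)$ has class $i$. By \eqref{eq:drop}, they are disjoint and have length at least $M_i^{-1/2}$. By \eqref{eq:near}, they lie within distance $12M_i^{-1/2}$ of $\delta(y)$. Hence, $v$ occurs in at most $24$ pairs of class $i$.

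If $v$ occurs at all, let $n(v)$ be its smallest index of class $i$. By \eqref{eq:near}, each value of $n(v)$ is taken finitely often, so we can list these vertices in non-decreasing order of $n(v)$. If $v$ is the $q$-th vertex in the list, then the first $q$ vertices lie in $B_{3n(v)}(y)\subseteq B_{6n(v)}(v)$. As $n(v)$ is active, this gives
\[
q\le W_{n(v)}(v)\le M_i^{3/2}.
\]
Therefore, the mass which $y$ receives from class $i$ is at most
\[
\frac{96}{M}\sum_{1\le q\le M_i^{3/2}}q^{-1/3}\le\frac{96}{M}\cdot\frac32M_i=144\cdot4^{-i}.
\]
Summing over $i$, we see that $y$ receives at most $192$. By mass transport, the sum over the active indices of the root has finite expectation. Thus, $\sum_n|B_{6n}(o)|^{-1/3}<\infty$ almost surely, and (a) follows since $|B_n(o)|$ is monotone.

(b) Let $a_n\in\{1,2,4,\dots\}$ be maximal with $a_n^3\le V(\lfloor n/2\rfloor)$. Then $(a_n)$ is non-decreasing and $S=\sum_{n\ge0}1/a_n<\infty$. Consider the tree with levels $0,1,2,\dots$ in which every node of level $n$ has one parent, at level $n+1$, and every node of level $n+1$ has $(a_{n+1}/a_n)^3$ children. Replace each node of level $n$ by $a_n^2$ vertices and each edge by a complete bipartite graph, keeping the levels as marks. A vertex of level $n$ has $a_{n+1}^2$ neighbors at level $n+1$. A vertex of level $n+1$ has $a_{n+1}^3/a_n$ neighbors at level $n$.

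The automorphisms act transitively on each level and on the edges between two consecutive levels. Choose the root at level $n$ with probability $\pi_n=1/(Sa_n)$. Since
\[
\pi_na_{n+1}^2=\pi_{n+1}a_{n+1}^3/a_n,
\]
identity \eqref{eq:mtp} holds for functions supported on pairs of neighbors. So the graph is unimodular.

Let $F$ carry $a_n/a_{n+1}^2$ along every edge from level $n$ to level $n+1$. A vertex of level $n$ emits $a_n$ and, if $n\ge1$, receives $a_n$. Hence, $\dv F$ equals $a_0$ at level $0$ and vanishes elsewhere. Moreover,
\[
\|F\|^2=\sum_n\pi_na_{n+1}^2\frac{a_n^2}{a_{n+1}^4}=\frac1S\sum_n\frac{a_n}{a_{n+1}^2}\le1.
\]
As only the root is random, the graph is stochastically incomplete by Theorem~\ref{thm:main}.

Finally, a node of level $N$ and its descendants account for $\sum_{n\le N}a_n^2(a_N/a_n)^3\le Sa_N^3$ vertices. If the root has level $l$, then $B_r(o)$ is contained in this set for its ancestor of level $N=l+r$. Thus, $|B_r(o)|\le SV(r)$ for $r\ge l$.
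\end{proof}

\begin{rem}
For an arbitrary graph with standard weights, $|B_n|=O(n^3)$ implies stochastic completeness \cite{GHM12}. The exponent is sharp because of the antitrees of \cite{Woj11}, of which the graph in (b) is a unimodular variant. An antitree with spheres of size $s_n$ is stochastically complete if and only if $\sum_n|B_n|/(s_ns_{n+1})=\infty$. This gives stochastically incomplete graphs with $|B_n|\asymp n^3(\log n)^a$ for every $a>1$, so (a) fails for general graphs. For unimodular graphs, the bound $|B_n|=O(n^3(\log n)^a)$ forces stochastic completeness exactly when $a\le3$.
\end{rem}

\section{Invariant conductances}
We now fix an infinite, connected, locally finite graph $G$ with vertex set $X$ and a closed unimodular group $\Gamma$ of automorphisms which acts transitively. The main example is a finitely generated group acting on a Cayley graph. We fix $o\in X$, let $V(n)=|B_n(o)|$ and take $m=1$. By \emph{invariant conductances} we mean random positive weights $b$ on the edges of $G$ whose law is $\Gamma$-invariant. They define a unimodular graph, see \cite{BLPS99} and \cite[Section~3]{AL07}. The associated process is known as the variable speed random walk.

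Let $\varphi\colon[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing with $\varphi(0)=0<\varphi(1)$. For $v\ge0$, we define
\[
\Phi(v)=\inf_{t>0}\Big(\frac{v^2}{t}+\varphi(t)\Big)=\inf_{u>0}\Big(\frac vu+\varphi(uv)\Big).
\]
This is the least combined cost, in energy and in moment, of an edge carrying a flow of size $v$. The second formula shows that $\Phi$ is concave and non-decreasing with $\Phi(0)=0$. Hence, $\Phi$ is subadditive and $\Phi(v)/v$ is non-increasing. Also, $\Phi(1)\ge\min\{1,\varphi(1)\}>0$.

We start with an elementary dichotomy for the growth function.

\begin{lemma}\label{lem:growth}
Either $V(n)\le C(n+1)$ for some $C$ and all $n\in\N_0$, or $V(3n+1)\ge4V(n)$ for all $n\in\N_0$.
\end{lemma}

\begin{proof}
By transitivity and a diagonal argument, there is a bi-infinite geodesic $L$. If all vertices are within distance $R$ of $L$, then $V(n)\le(2n+2R+1)V(R)$. Otherwise, for every $n$ there is a vertex $z$ at distance exactly $2n+1$ from $L$. Let $x\in L$ be closest to $z$ and let $x',x''$ be the two vertices of $L$ at distance $2n+1$ from $x$. The balls of radius $n$ around $x,x',x'',z$ are disjoint and lie in $B_{3n+1}(x)$.
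\end{proof}

Let $r_k=(3^k-1)/2$ and $V_k=V(r_k)$. As $r_{k+1}=3r_k+1$, the second alternative gives $V_{k+1}\ge4V_k$ and so
\begin{equation}\label{eq:geometric}
\sum_{k\ge j}\frac{3^k}{V_k}\le4\,\frac{3^j}{V_j}\qquad\text{for all }j\in\N_0.
\end{equation}
As $r_{k+1}-r_k=3^k$, every non-increasing $f\colon\N_0\to[0,\infty)$ satisfies
\begin{equation}\label{eq:condense}
\sum_nf(n)<\infty\quad\Longleftrightarrow\quad\sum_k3^kf(r_k)<\infty.
\end{equation}

\begin{theorem}[Exact moment test]\label{thm:moment}
For $G$, $\Gamma$ and $\varphi$ as above, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] All invariant conductances with $\E\sum_{y\sim o}\varphi(b(o,y))<\infty$ are almost surely stochastically complete.
\item[\textup{(ii)}] $\displaystyle\sum_{n}\frac{\Phi(V(n))}{V(n)}=\infty$.
\end{itemize}
If \textup{(ii)} fails, then there is a counterexample to \textup{(i)} with $b\ge1$ which is a covariant function of independent vertex labels and for which the walk explodes almost surely.
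\end{theorem}

\begin{proof}
(ii) $\Longrightarrow$ (i): Suppose that $b$ satisfies the moment condition and is stochastically incomplete with positive probability. We show that the series converges. Let $F$ be the flow \eqref{eq:flow}. Then $\|F\|<\infty$, $0\le\dv F=w\le1$ and $\eps=\E w(o)>0$. Let $\Theta_n$ be as in Lemma~\ref{lem:paths}, $S_n=\Theta_0+\dots+\Theta_n$ and $S_{-1}=0$. By mass transport,
\begin{equation}\label{eq:step}
\E\sum_y\Theta_n(o,y)=\eps\qquad\text{for all }n\in\N_0.
\end{equation}
The function $w$ increases strictly along the chain, so no edge is used twice. Only starting points in $B_n(x)$ contribute to $S_n(x,y)$, and each contributes at most $1$. Hence,
\begin{equation}\label{eq:congestion}
S_n\le\min\{F_+,V(n)\}.
\end{equation}
If $V(n)\le C(n+1)$, then \eqref{eq:step} and \eqref{eq:congestion} give
\[
\eps\le\E\sum_{y\sim o}\min\Big\{\frac{F_+(o,y)}{n+1},C\Big\}\to0
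\]
by dominated convergence, a contradiction. So the second alternative of Lemma~\ref{lem:growth} holds.

Let $\Phi'$ be the right derivative of $\Phi$. By concavity and \eqref{eq:congestion}, we have $\Phi(S_n)-\Phi(S_{n-1})\ge\Phi'(V(n))\Theta_n$. Summing over $n$ and using \eqref{eq:step} and the definition of $\Phi$, we obtain
\[
\eps\sum_n\Phi'(V(n))\le\E\sum_{y\sim o}\Phi(F_+(o,y))\le\|F\|^2+\E\sum_{y\sim o}\varphi(b(o,y))<\infty.
\]
Thus, $\sum_j3^j\Phi'(V_j)<\infty$ by \eqref{eq:condense}. Since $V_0=1$, concavity also gives $\Phi(V_k)\le\Phi(1)+\sum_{j<k}\Phi'(V_j)V_{j+1}$. Together with \eqref{eq:geometric}, this yields
\[
\sum_k3^k\frac{\Phi(V_k)}{V_k}\le4\Phi(1)+12\sum_j3^j\Phi'(V_j)<\infty.
\]
By \eqref{eq:condense}, the series in (ii) converges.

(i) $\Longrightarrow$ (ii): Suppose that the series converges. As $\Phi(V(n))\ge\Phi(1)>0$, the first alternative of Lemma~\ref{lem:growth} is excluded, so \eqref{eq:geometric} holds. We construct a flow by collecting mass on sparser and sparser sets, and then fit the conductances to the flow.

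Attach independent uniform labels to the vertices. For $k\in\N_0$, define $N_k\subseteq X$ by the rule that $x\in N_k$ if and only if no vertex of $N_k$ with a smaller label is at distance less than $3^k$ from $x$. This recursion terminates almost surely. Indeed, the expected number of sequences starting at $x$ with $n$ steps of size less than $3^k$ and decreasing labels is at most $V(3^k)^n/n!$, which tends to $0$. We have $N_0=X$, and every vertex is at distance less than $3^k$ from $N_k$. The balls $B_{r_k}(z)$ with $z\in N_k$ are disjoint, so mass transport gives
\[
\PP(o\in N_k)\le1/V_k.
\]

For $z\in N_k$, let $\lambda_k(z)$ be a shortest path from $z$ to $N_{k+1}$, with ties broken by labels. It has at most $3^{k+1}$ vertices. Let $M_0=1$ and let $M_{k+1}(x)$ be the sum of $M_k(z)$ over all $z\in N_k$ for which $\lambda_k(z)$ ends at $x$. Then $M_k$ vanishes off $N_k$, and $\E M_k(o)=1$ by mass transport. Let $F_k$ be the flow which carries $M_k(z)$ along $\lambda_k(z)$ for every $z\in N_k$, so that $\dv F_k=M_k-M_{k+1}$.

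By mass transport, the expected number of pairs $(k,z)$ with $o\in\lambda_k(z)$ is at most $\sum_k3^{k+1}/V_k<\infty$. Hence, almost surely, every vertex lies on finitely many of the paths and in finitely many of the sets $N_k$. So $F=\sum_kF_k$ is a well-defined covariant flow with integer values and $\dv F=1$. We use subadditivity, mass transport and the bound $\Phi(v)\le\Phi(V_k)(1+v/V_k)$ to estimate
\begin{align*}
\E\sum_{y\sim o}\Phi(|F(o,y)|)&\le2\sum_k\E\sum_{z\in N_k}1_{\{o\in\lambda_k(z)\}}\Phi(M_k(z))\\
&\le2\sum_k3^{k+1}\,\E\big[1_{\{o\in N_k\}}\Phi(M_k(o))\big]\le4\sum_k3^{k+1}\frac{\Phi(V_k)}{V_k}.
\end{align*}
The right hand side is finite by \eqref{eq:condense}.

For $v\in\N_0$, choose $t(v)\ge1$ with
\[
\frac{v^2}{t(v)}+\varphi(t(v))\le\Phi(v)+1+\varphi(1).
\]
The maximum of $1$ and an approximate minimizer has this property. Let $b(x,y)=t(|F(x,y)|)$ on the edges of $G$. Then both $\E\sum_{y\sim o}\varphi(b(o,y))$ and $\|F\|$ are finite. If $b$ were stochastically complete with positive probability, then we could condition on this event, and $F$ would contradict Theorem~\ref{thm:main}. So $b$ is almost surely stochastically incomplete, and the walk explodes almost surely by Corollary~\ref{cor:01}.
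\end{proof}

We now evaluate the test for the most common types of growth. We say that a moment condition \emph{excludes explosion} if all invariant conductances which satisfy it on every edge $e$ are almost surely stochastically complete.

\begin{corollary}[Critical moments]\label{cor:moments}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] Let $V(n)\asymp n^d$, for example $G=\Z^d$, and let $0<p\le1$. Then $\E\,b(e)^p<\infty$ excludes explosion if and only if $p\ge(d-1)/(d+1)$.
\item[\textup{(b)}] Let $\log V(n)\asymp n^a$ with $0<a\le1$ and let $q>0$. Then $\E[b(e)/\log^q(2+b(e))]<\infty$ excludes explosion if and only if $q\le2/a$.
\item[\textup{(c)}] The condition $\E[b(e)/\log^2(2+b(e))]<\infty$ excludes explosion for every $G$ as above.
\end{itemize}
\end{corollary}

\begin{proof}
Since $v^2/t$ decreases and $\varphi(t)$ is non-decreasing in $t$, the value $\Phi(v)$ lies between the minimum and the sum of these two terms at any $t$. For $\varphi(t)=t^p$, the choice $t=v^{2/(1+p)}$ gives $\Phi(v)/v\asymp v^{-(1-p)/(1+p)}$. So the series diverges if and only if $d(1-p)\le1+p$, which is (a).

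The function $t/(\log t)^q$ is increasing and concave for large $t$, and extending it linearly to the origin gives an admissible $\varphi$. The choice $t=v(\log v)^{q/2}$ shows that $\Phi(v)/v\asymp(\log v)^{-q/2}$ for large $v$. This gives (b). It also gives (c), since $\log V(n)=O(n)$ always holds.
\end{proof}

The following example shows that these results are out of reach of the criteria in \cite{Fol14,HKS20,GHHS26}. It also shows that $\mu$ cannot be replaced by $m$ in Theorem~\ref{thm:main}~(iv).

\begin{example}[Stochastic completeness without a complete metric intrinsic for $m$]
Let $G=\Z^d$ with $d\ge2$ and take the paths $\lambda_k(z)$ from the proof of Theorem~\ref{thm:moment}. Let $b(e)=9^kk^4$ if $k\ge1$ is the largest index for which $e$ lies on some $\lambda_k(z)$, and let $b(e)=1$ if there is no such index. For $p=(d-1)/(d+1)$, we have $2p<d-1$ and so
\[
\E\,b(e)^p\le1+C\sum_{k\ge1}3^{k(1-d)}\,9^{kp}k^{4p}<\infty.
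\]
Hence, $b$ is almost surely stochastically complete. On the other hand, edge lengths which are intrinsic for $m=1$ satisfy $\sigma\le b^{-1/2}$. Starting at $o$ and following the paths $\lambda_0,\lambda_1,\dots$ in turn, we meet infinitely many vertices within the length $3+\sum_{k\ge1}3k^{-2}$. So no such metric is complete.
\end{example}

\begin{rem}
For background on the random conductance model see \cite{Bis11}, and for non-explosion of independent, identically distributed conductances of infinite mean see \cite{BD10}. The proof of Theorem~\ref{thm:moment} turns explosion into a transport problem with the concave cost $\Phi$. In Euclidean space, such problems are studied under the name of branched transport, where collecting mass scale by scale is a standard construction, see \cite{BCM09,BW18}. For $\varphi(t)=t^p$, the cost is a multiple of $v^{2p/(1+p)}$, and the value $p=(d-1)/(d+1)$ corresponds to the critical exponent $1-1/d$ of that theory.
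\end{rem}

\end{document}
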